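\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\def\Tr{\operatorname{Tr}}
\def\tr{\operatorname{tr}}
\def\Re{\operatorname{Re}}
\def\P{\mathbb P}
\def\E{\mathbb E}
\def\B{\mathbb B}
\def\C{\mathbb C}
\def\cL{\mathcal L}

\begin{document}

\begin{center}\Large\bf
Universal behavior of the lattice Dirac operator at the origin of the spectrum, for many colors
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Shuryak, Verbaarschot and Zahed conjectured that, when chiral symmetry is broken, the smallest eigenvalues of the Dirac operator of a gauge theory have the Bessel statistics of chiral random matrices. We prove this for staggered fermions with gauge group $U(N)$ or $SU(N)$ on a fixed lattice, as $N\to\infty$, at every 't~Hooft coupling and for any fixed number of dynamical quarks. Averages of ratios of characteristic polynomials converge as well, and the partition function obeys the Leutwyler--Smilga formula. For $SU(N)$ we show that the symmetry is broken in a range of strong couplings that does not depend on the size of the lattice. The proof rests on a local parametrix for the Dirac operator itself.
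\end{abstract}

\section{Introduction}

The eigenvalues of the Dirac operator closest to zero decide whether chiral symmetry is broken in quantum chromodynamics \cite{BC}. They also govern the dependence of the partition function on small quark masses \cite{LS}. We study them in lattice gauge theory.

Let $\Lambda$ be a finite connected bipartite graph in which all vertices have the same degree $q\ge3$. Edges are written $e=(x,y)$, with $x$ even and $y$ odd. Each edge carries a fixed sign $\eta_e$ and a matrix $U_e$ in the gauge group, which is $U(N)$ or $SU(N)$. The Dirac operator is
\begin{equation}
D=\begin{pmatrix}0&T\\-T^*&0\end{pmatrix},\qquad T=T[U],\qquad (T[U]w)_x=\sum_{e=(x,y)}\eta_eU_ew_y .
\end{equation}
It has size $V=|\Lambda|N$. Its eigenvalues are $\pm i\lambda_j$, where $\lambda_1\le\dots\le\lambda_n$ are the singular values of $T$ and $n=V/2$. We put $x_j=V\lambda_j$. The gauge field has the distribution
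\begin{equation}\label{ens}
d\P=\frac1{Z_N(\mu)}\prod_{f=1}^p\det(D+\mu_f/V)^{\alpha_f}\,e^{NS(U)}\prod_edU_e ,
\end{equation}
and brackets denote averages with respect to it. Here $dU_e$ is Haar measure, $\mu_f\ge0$ and $\alpha_f\ge0$ are fixed real numbers, and we write $\alpha=\sum\alpha_f$. The action is any fixed finite sum $S=\sum_\ell b_\ell\Re\Tr U_\ell$, where $b_\ell\in\mathbb R$ and $U_\ell$ is the product of the matrices $U_e^{\pm1}$ along a closed path $\ell$. Nothing is assumed about the size of the couplings $b_\ell$.

The main example is the torus $(\mathbb Z/L\mathbb Z)^d$, with $d\ge2$ and $L\ge4$ even, and Wilson's action, for which $b_\ell=b$ on each plaquette. The signs have product $-1$ around each plaquette, and the same product along all straight closed lines. Then $D$ is twice the staggered Dirac operator.

\medskip

It was conjectured in \cite{SV,VZ} that the Dirac eigenvalues on the scale $1/V$ behave like those of the chiral Gaussian unitary ensemble, and that the gauge theory enters only through one number, the chiral condensate. The evidence comes from effective field theory \cite{DOTV,LS} and from simulations, see \cite{VW}. Narayanan and Neuberger \cite{NN} argued that this behavior sets in already on a fixed lattice as $N\to\infty$, and tested it numerically with overlap fermions.

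For invariant ensembles, Bessel universality at the origin was derived in \cite{ADMN}. In the Hermitian ensemble with a factor $|\det M|^{2\alpha}$ it was proved by Kuijlaars and Vanlessen \cite{KV}, and by Vanlessen \cite{V} for averages of characteristic polynomials. A Gaussian matrix plus a deterministic one is treated in \cite{GW}. The least singular value is universal for independent entries \cite{TV} and for sums of independently rotated matrices \cite{CL}. The latter is the closest rigorous result to ours, but it involves neither an action nor a determinant. For several matrices, bulk universality is known at weak interaction \cite{FG} and for polynomials of Wigner matrices \cite{GHW}. On the gauge theory side, Salmhofer and Seiler \cite{SS} proved chiral symmetry breaking for $S=0$ and small $N$. We know of no published proof of Bessel statistics for the Dirac operator of an interacting gauge field.

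\medskip

Our aim is to give such a proof for (\ref{ens}). The condensate at mass $m>0$ is
\[
\sigma(m)=\frac1V\Tr(D+m)^{-1}=\frac1n\sum_j\frac m{\lambda_j^2+m^2},
\]
and we put $\Sigma_N=\sigma(N^{-1/2})$. To describe the limit, let $\zeta=(\zeta_1<\zeta_2<\cdots)$ be the determinantal process on $(0,\infty)$ with the Bessel kernel
\[
\mathbb J_\alpha(\zeta,\zeta')=\sqrt{\zeta\zeta'}\int_0^1J_\alpha(u\zeta)J_\alpha(u\zeta')\,u\,du .
\]
For $s\ge0$ define a law $\B_s$ on sequences in $(0,\infty]$ by
\begin{equation}
\psi(x)=\prod_{f,j}\Bigl(1+\frac{\mu_f^2}{x_j^2}\Bigr)^{\alpha_f},\qquad
\mathcal Z(s)=\E\,\psi(\zeta/s),\qquad
\B_s[F]=\frac{\E[(F\psi)(\zeta/s)]}{\mathcal Z(s)} .
\end{equation}
For massless quarks this is the Bessel process divided by $s$. Under $\B_0$ all points are at infinity. We prove four theorems.

\begin{theorem}\label{T1}
Let $0<\theta\le1/2$. There are $C,\kappa>0$ such that for large $N$, with probability at least $1-\exp(-N^\theta)$,
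\begin{equation}\label{law}
\sigma(m)\le C,\quad|\sigma(m)-\sigma(m')|\le C(m')^\kappa,\qquad\text{for }N^{\theta-1}\le m\le m'\le1 .
\end{equation}
\end{theorem}

So every sequence of integers $N\to\infty$ has a subsequence along which $\Sigma_N$ converges in law to a bounded random variable $\Sigma\ge0$. Limits in the next three theorems are taken along any such subsequence.

\begin{theorem}\label{T2}
For every $k$, the vector $(\Sigma_N,x_1,\dots,x_k)$ converges in law in $[0,\infty)\times[0,\infty]^k$. In the limit, given the first coordinate $\Sigma$, the others are the first $k$ points of $\B_\Sigma$.
\end{theorem}

\begin{theorem}\label{T3}
\begin{enumerate}
\item[(a)] For $z_1,\dots,z_k,w_1,\dots,w_k\in\C$ with $\Re w_a\ne0$,
\[
\Bigl\langle\prod_{a=1}^k\frac{\det(D+z_a/V)}{\det(D+w_a/V)}\Bigr\rangle\to
\E\,\B_\Sigma\Bigl[\prod_{a,j}\frac{x_j^2+z_a^2}{x_j^2+w_a^2}\Bigr].
\]
\item[(b)] If $\Sigma$ is the limit of $\Sigma_N$ in the theory with $\mu=0$, then $Z_N(\mu)/Z_N(0)\to\E\,\mathcal Z(\Sigma)$.
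\end{enumerate}
\end{theorem}

\begin{theorem}\label{T4}
Consider the main example with gauge group $SU(N)$. There are $b_0,C>0$, depending only on $d$, such that for $|b|\le b_0$ every limit $\Sigma$ is non-random and positive, and
\[
\Bigl|\Sigma^2-\frac{2d-1}{4d^2}\Bigr|\le C|b| .
\]
\end{theorem}

\begin{remark}
Suppose that the eigenvalue distribution of $D$ has a non-random limit. By Theorem \ref{T1}, no subsequence is then needed, and $\Sigma=\lim_{m\to0}\lim_{N\to\infty}\sigma(m)$ is the Banks--Casher condensate. For massless quarks Theorem \ref{T2} leaves two possibilities. Either $\Sigma>0$ and $(V\Sigma\lambda_j)$ converges to the Bessel process, or $\Sigma=0$ and $V\lambda_1\to\infty$ in probability. A random $\Sigma$ allows for coexisting phases.
\end{remark}

\begin{remark}
The limits in Theorem \ref{T3} have known closed forms, see \cite{DOTV,LS,SV}, which we do not use. If all $\alpha_f=1$, then $\mathcal Z(s)$ is the Leutwyler--Smilga integral $\int_{U(p)}\exp(s\Re\sum_f\mu_fu_{ff})\,du$. If $\mu=0$, $\Sigma=1$, $k=1$ and $\Re w>0$, the limit in (a) is
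\[
(w/z)^\alpha\bigl(wK_{\alpha+1}(w)I_\alpha(z)+zK_\alpha(w)I_{\alpha+1}(z)\bigr).
\]
This is the chiral counterpart of the kernel $\mathbb J_{\alpha,II}$ of \cite{V}.
\end{remark}

\begin{remark}
The lattice is fixed throughout. We do not treat the original form of the conjecture, in which $N=3$ and the lattice grows. Outside the range of Theorem \ref{T4} we do not decide whether $\Sigma>0$.
\end{remark}

Our factorization resembles one in \cite{V}. There, the solution of a Riemann--Hilbert problem is written near the origin as an explicit local model times an invertible prefactor. The prefactor contains the non-universal data and drops out on the microscopic scale. No Riemann--Hilbert problem is available for (\ref{ens}), and we factor $T$ itself. We show that
\begin{equation}\label{idea}
E_1TE_2=A+\sqrt\tau B+o(1/N),\qquad E_1,E_2=I+O(\sqrt\tau),\qquad\tau\gg1/N,
\end{equation}
where $B$ is Gaussian and independent of $A$. This is done first with a large regulator mass, which is then removed. Finally, the local model is squeezed between two Bessel processes by the FKG inequality.

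Several ingredients are borrowed. Small Gaussian components were used for universality in \cite{Joh,EPRSY}, conditioning on distant eigenvalues in \cite{BEY}, and comparison of weights at the hard edge in \cite{MS}. Lemma \ref{model} follows Biane's analysis of free convolution \cite{Biane}. The count in Lemma \ref{nondeg} is the Euler characteristic of a sheaf on a graph, cf.\ \cite{Fr}. Theorem \ref{T4} uses loop equations in the manner of \cite{Ch}; the value at $b=0$ is well known and comes from the Kesten--McKay law.

\medskip

In Section \ref{s2} we construct the factorization (\ref{idea}). In Section \ref{s3} we use it to describe the spectrum near the origin. The four theorems are proved in Section \ref{s4}.

\section{The parametrix near the origin}\label{s2}

Below, $N$ is large. Constants $C,c>0$ may depend on $\Lambda$, $S$, $\alpha_f$, $\mu_f$ and on parameters declared to be fixed. Matrices are estimated in operator norm, $\|\cdot\|_2$ is the Hilbert--Schmidt norm, and $\tr$ is the normalized trace. A Ginibre matrix is an $n\times n$ matrix of independent centered complex Gaussians of variance $1/n$.

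Fix $\gamma\in(0,1/10]$ and put $M=N^{\gamma-1}$. Let $\P_\gamma$ be the measure (\ref{ens}) with every mass $\mu_f/V$ replaced by $M$. Its density is proportional to $e^{N\Phi}$, where
\[
\Phi=S+\frac\alpha N\log\det(T^*T+M^2).
\]
Let $\mathfrak g$ be the space of Hermitian $N\times N$ matrices, traceless in the case of $SU(N)$. Define $\nabla_e\Phi\in\mathfrak g$ by requiring that the derivative of $\Phi$ along $U_e\mapsto e^{isH}U_e$ is $\Tr(H\nabla_e\Phi)$ for $H\in\mathfrak g$. Then $\nabla_eS$ is bounded and Lipschitz in operator norm, uniformly in $N$. Since $\|T(T^*T+M^2)^{-1}\|\le1/M$,
\begin{equation}\label{grad}
\nabla_e\Phi=\nabla_eS+O(N^{-\gamma}).
\end{equation}

\subsubsection*{The local model}

Let $A$ be a deterministic $n\times n$ matrix with singular values $a_j$, let $B$ be Ginibre, and let $\tau>0$. Quantities belonging to $\hat T=A+\sqrt\tau B$ carry a hat. Put
\[
h(\omega)=\frac1n\sum_j\frac1{a_j^2+\omega^2},\qquad\sigma_A(\omega)=\omega h(\omega).
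\]
Since $h$ decreases, for $m>0$ the equation $\omega(1-\tau h(\omega))=m$ has a unique positive solution $\omega(m)$, which increases with $m$. Let $\sigma_*(m)=\sigma_A(\omega(m))$, so that $\omega=m+\tau\sigma_*$.

\begin{lemma}\label{model}
The following statements hold with absolute constants.
\begin{enumerate}
\item[(a)] $\sigma_*\le\min(\tau^{-1/2},1/m)$ and $|\sigma_*'|\le\sigma_*/m$.
\item[(b)] If $\sigma_*(8\tau\Gamma)\le\Gamma$, then $m|\sigma_*'(m)|\le C\Gamma^{2/3}(m/\tau)^{1/3}$ for $m\le8\tau\Gamma$.
\item[(c)] Let $\nu=nm/(1+\tau/m)$ and $C/\nu\le r\le1$. Then $|\hat\sigma(m)-\sigma_*(m)|\le r(1+\sigma_*(m))$ with probability at least $1-2\exp(-cr^2\nu^2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The first bound follows from $\sigma_*\le1/\omega$. For the second, note that $\sigma_*'=\sigma_A'/(1-\tau\sigma_A')$, that $|\sigma_A'|\le h\le1/\tau$ at $\omega=\omega(m)$, and that
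\begin{equation}\label{den}
1-\tau\sigma_A'(\omega)=(1-\tau h(\omega))+\frac{2\tau\omega^2}n\sum_j\frac1{(a_j^2+\omega^2)^2}\ge\frac m\omega .
\end{equation}

(b) Let $\omega_1=\omega(8\tau\Gamma)$. Then $\omega\le\omega_1\le9\tau\Gamma$ and $\tau h(\omega_1)\le1/8$. So the $a_j>\omega_1$ contribute at most $1/4$ to $\tau h(\omega)$. If $\tau h(\omega)\le1/2$, the first term in (\ref{den}) is at least $1/2$. Otherwise the $a_j\le\omega_1$ contribute at least $1/4$, and the second term is at least $\omega^2/(4\omega_1^2)$. In both cases $|\sigma_*'|\le4\omega_1^2/(\tau\omega^2)$. Multiply this by the square of the bound $|\sigma_*'|\le\omega/(\tau m)$ from (a), and take the cube root.

(c) Write $\mathsf H(X)=\left(\begin{smallmatrix}0&X\\X^*&0\end{smallmatrix}\right)$ and $G=(\mathsf H(\hat T)-im)^{-1}$. Both diagonal blocks of $G$ have normalized trace $i\hat\sigma$. Let $l^2=\tau/(n^2m^3)$. For deterministic $X$, the gradient of $\tr(XG)$ in the underlying standard Gaussians has squared length at most $Cl^2\|X\|^2\hat\sigma$. In particular, $\sqrt{\hat\sigma}$ is $Cl$-Lipschitz.

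Put $\bar\sigma=\E\hat\sigma$ and $\bar\omega=m+\tau\bar\sigma$. Gaussian integration by parts gives
\[
(\mathsf H(A)-i\bar\omega)\,\E G=I+i\tau\E[(\hat\sigma-\bar\sigma)G].
\]
The matrix $X=(\mathsf H(A)-i\bar\omega)^{-1}$ has norm at most $1/(\tau\bar\sigma)$. By the Poincar\'e inequality, $\varepsilon=\bar\sigma-\sigma_A(\bar\omega)$ satisfies
\[
|\varepsilon|\le\tau\,|\mathrm{Cov}(\hat\sigma,\tr XG)|\le Cl^2 .
\]
Both $l^2$ and $\tau l^2/m$ are at most $\nu^{-2}$. Hence $m+\tau\varepsilon>0$, and $\bar\omega=\omega(m+\tau\varepsilon)$ by uniqueness. Using (a),
\[
\bar\sigma=\varepsilon+\sigma_*(m+\tau\varepsilon)=\sigma_*(m)+O(\nu^{-2})(1+\sigma_*(m)).
\]
Gaussian concentration for $\sqrt{\hat\sigma}$ finishes the proof.
\end{proof}

\subsubsection*{Almost zero modes}

The next lemma says that the almost zero modes of $D$ can be told apart on a single edge. It is the only place where we need $q\ge3$.

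\begin{lemma}\label{nondeg}
Fix an edge $e_0=(x_0,y_0)$ and $R\ge1$. There is $\rho\in(0,1)$ such that, with $\P_\gamma$-probability at least $1-e^{-RN}$, all $u,w\in\C^n$ satisfy
\begin{equation}\label{nd}
\|T^*u\|+\|Tw\|+\|u_{x_0}+\eta_{e_0}U_{e_0}w_{y_0}\|\ge2\rho(\|u\|+\|w\|).
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1.} Take integers $k_z,k_e\in[0,q+1]$ for the vertices $z$ and edges $e$, with $\sum k_e>\sum k_z$. Call $U$ exceptional if, for some such integers, there are isometries $F_z:\C^{k_z}\to\C^N$, $C_e:\C^{k_e}\to\C^{k_x}$ and $C_e':\C^{k_e}\to\C^{k_y}$ with
\begin{equation}\label{exc}
\|U_eF_yC_e'-F_xC_e\|\le\epsilon\qquad\text{for all }e=(x,y).
\end{equation}
We bound the probability of this event.

Condition on all edges but $e$, and let $F$ be a fixed orthonormal $k_e$-frame. Any two such frames are related by some $e^{iH}$, where $H\in\mathfrak g$ has rank at most $2k_e+1$ and norm at most $2\pi$. Multiplying $U_e$ by $e^{iH}$ changes $\Phi$ by $O(1)$. So the law of $U_eF$ has density at most $e^{CN}$ with respect to the uniform law on frames. Revealing one column at a time shows that it gives mass at most $C^N\epsilon^{2k_e(N-k_e)}$ to any ball of radius $5\epsilon$.

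These conditional bounds multiply over the edges. The isometries in (\ref{exc}) have an $\epsilon$-net with at most $(3/\epsilon)^{2N\sum k_z+C}$ elements. Hence $U$ is exceptional with probability at most $C^N\epsilon^{2N-C}$. We fix $\epsilon$ so small that this is at most $e^{-RN}$.

\emph{Step 2.} Suppose that no $\rho$ works for all non-exceptional $U$ of all sizes. Take a Hilbert space ultraproduct of normalized counterexamples. We obtain unitaries $U_e$ on a Hilbert space, and $(u,w)\ne0$ with
\begin{equation}\label{null}
T^*u=0,\qquad Tw=0,\qquad u_{x_0}=-\eta_{e_0}U_{e_0}w_{y_0}.
\end{equation}
Orthonormal frames in the ultraproduct lift to orthonormal frames. As (\ref{exc}) was excluded, any subspaces $\mathcal V_z$ of dimension at most $q+1$ satisfy
\begin{equation}\label{euler}
\sum_{e=(x,y)}\dim(\mathcal V_x\cap U_e\mathcal V_y)\le\sum_z\dim\mathcal V_z .
\end{equation}

Let $\xi$ be any solution of $D\xi=0$. For $e=(x,y)$ put $\xi_{e,x}=\eta_eU_e\xi_y$ and $\xi_{e,y}=\eta_eU_e^*\xi_x$, so that $\sum_{e\ni z}\xi_{e,z}=0$. Let $\mathcal V_z$ be spanned by $\xi_z$ and the $\xi_{e,z}$. Let $i_z$ be $1$ if $\xi_z\ne0$ and $0$ otherwise. The dimension $k_e$ of the span of $\xi_z$ and $\xi_{e,z}$ is the same for both endpoints $z$ of $e$, and $k_e\le\dim(\mathcal V_x\cap U_e\mathcal V_y)$.

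Modulo $\xi_z$, exactly $\sum_{e\ni z}(k_e-i_z)$ of the vectors $\xi_{e,z}$ are nonzero. Call $z$ active if this number is positive. The vectors add up to zero, so
\[
\dim\mathcal V_z\le i_z+\sum_{e\ni z}(k_e-i_z)-1_{z\text{ active}} .
\]
Call $e$ flat if $i_x=i_y=k_e=1$. Then $i_x+i_y-k_e$ is the indicator that $e$ is flat. Summing over $z$ and using (\ref{euler}), we get
\begin{equation}\label{count}
\#\{\text{active vertices}\}+\#\{\text{flat edges}\}\le\#\{z:\xi_z\ne0\}.
\end{equation}

For $\xi=(u,0)$ this says that the support of $u$ has no more neighbors than elements. Since $\Lambda$ is regular and connected, $u$ vanishes everywhere or nowhere. The same holds for $w$. By (\ref{null}), both vanish nowhere.

Now take $\xi=(u,w)$. By (\ref{count}) there are at least as many inactive vertices as flat edges. All $q$ edges at an inactive vertex are flat, so there are at least $q/2>1$ times as many flat edges as inactive vertices. Hence no edge is flat. But $e_0$ is flat by (\ref{null}), a contradiction.
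\end{proof}

\subsubsection*{The factorization}

\begin{proposition}\label{par}
Fix $R\ge1$. There are $c_0,t_0\in(0,1)$ with the following properties.
\begin{enumerate}
\item[(a)] For $N^{-0.48}\le\delta\le1$, we have $\#\{j:\lambda_j\le\delta\}\le CN\sqrt\delta$ with $\P_\gamma$-probability at least $1-Ce^{-RN}$.
\item[(b)] Let $1/N\le t\le t_0$ and $\tau=c_0t$. One can couple $U\sim\P_\gamma$ with $\hat T=A+\sqrt\tau B$, where $B$ is Ginibre and independent of the random matrix $A$, so that with probability at least $1-\exp(-cN^{4/5})$,
\[
E_1TE_2=\hat T+O(t^{11/10}+tN^{-\gamma}),\qquad E_1,E_2=I+O(\sqrt t).
\]
By the min-max principle, we then have for all $j$
\begin{equation}\label{match}
|\hat\lambda_j-\lambda_j|\le C(\sqrt t\,\lambda_j+t^{11/10}+tN^{-\gamma}).
\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1: expansion in time.} Let $W_e$ be independent Hermitian Brownian motions with $\E(\Tr HW_e(s))^2=s\|H\|_2^2/N$, and let $W_e^\circ$ be their projections on $\mathfrak g$. The measure $\P_\gamma$ is invariant for the Langevin equation
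\[
dU_e=i\,dW_e^\circ\,U_e+\tfrac12(i\nabla_e\Phi-c_N)U_e\,ds,
\]
where $c_N=1$ for $U(N)$ and $c_N=1-N^{-2}$ for $SU(N)$. Take the stationary solution and put $U=U(t)$ and $T_0=T[U(0)]$. We condition on $U(0)$.

Let $X(s)$ be adapted, with $\|X(s)\|\le a$. For unit vectors $u,w$, the martingale $\int u^*dW_e^\circ Xw$ has quadratic variation at most $Ca^2t/N$ up to time $t$. Apply the exponential martingale inequality and take a union bound over $1/4$-nets. For fixed projections $P,P'$ of rank at most $r$, this gives
\begin{equation}\label{mart}
\sup_{s\le t}\Bigl\|P\int_0^sdW_e^\circ X\,P'\Bigr\|\le Ca\sqrt{tr/N}
\end{equation}
with probability at least $1-e^{-Rr}$.

With $X=U_e$ and $r=N$ we get $U_e(s)-U_e(0)=O(\sqrt t)$. We use (\ref{mart}) again with $X=U_e-U_e(0)$, stopped when this bound fails. In view of (\ref{grad}), outside probability $Ce^{-RN}$,
\begin{equation}\label{exp}
T=T_0+\sqrt t\,\Xi+tT_1+\mathcal R+O(\varepsilon_0),\qquad
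\varepsilon_0=t^{3/2}+tN^{-\gamma}+\max_e|\tr W_e(t)| .
\end{equation}
Here $T_1=O(1)$ depends only on $U(0)$, and
\[
\Xi=T[\,it^{-1/2}W(t)U(0)\,]=O(1),\qquad
\mathcal R=T\Bigl[\,i\int_0^tdW^\circ(s)\,(U(s)-U(0))\Bigr]=O(t).
\]
The variable $\tr W_e(t)$ is Gaussian with variance $t/N^2$. So it is $O(t)$ outside probability $e^{-RN}$, and $O(t^{11/10})$ outside probability $\exp(-N^{4/5})$.

\emph{Step 2: the Gaussian component.} For $a>0$, let $P_a$ and $P_a'$ project on the left and right singular vectors of $T_0$ with singular value at most $a$. Write $X^{[a]}=P_aXP_a'$. Assume that $U(0)$ satisfies (\ref{nd}); otherwise we take $A=0$ and any independent $B$.

Put $\mathsf au=u_{x_0}$ and $\mathsf bw=\eta_{e_0}U_{e_0}(0)w_{y_0}$. By (\ref{nd}), the map $J=(\mathsf a,\mathsf b)$ is bounded below by $\rho$ on the range of $P_\rho\oplus P'_\rho$. If $X=X^{[\rho]}$, the edge $e_0$ contributes $t^{-1/2}\Tr(HW_{e_0}(t))$ to $\Re\Tr(X^*\Xi)$, where
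\[
H=\frac12J\begin{pmatrix}0&-iX\\iX^*&0\end{pmatrix}J^*,\qquad\|H\|_2^2\ge\frac{\rho^4}2\|X\|_2^2 .
\]
The edges are independent. With $c_0=\rho^4$, the variance of $\Re\Tr(X^*\Xi)$ is therefore at least $c_0\|X\|_2^2/(2n)$.

Let $B_0$ be an independent Ginibre matrix, and put
\[
\hat\Xi=\Xi^{[\rho]}+\sqrt{c_0}\,(B_0-B_0^{[\rho]}).
\]
As a real Gaussian vector, $\hat\Xi$ has covariance at least $c_0$ times that of a Ginibre matrix. On an extended probability space we can thus write $\hat\Xi=\Xi'+\sqrt{c_0}B$, with $B$ Ginibre and independent of $(U(0),\Xi')$.

\emph{Step 3: the first prefactors.} Let $T_a^+$ be the pseudo-inverse of $T_0-T_0^{[a]}$, so that $\|T_a^+\|\le1/a$. For every matrix $X$,
\begin{equation}\label{hom}
X-X^{[a]}=Z_1T_0+T_0Z_2,\qquad Z_1=P_aXT_a^+,\quad Z_2=T_a^+X .
\end{equation}
Use this with $a=\rho$ and $X=\Xi-\sqrt{c_0}B_0$. The left side is then $\Xi-\hat\Xi$. Put $Q=Z_1T_0Z_2-Z_1\Xi-\Xi Z_2$, let $\bar Q=O(1)$ be its expectation given $U(0)$, and define
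\[
\hat T=T_0+t(T_1+\bar Q)+\sqrt t\,\hat\Xi .
\]
By Step 2 this has the form $A+\sqrt\tau B$. From (\ref{exp}), outside probability $Ce^{-RN}$,
\begin{equation}\label{first}
(I-\sqrt tZ_1)\,T\,(I-\sqrt tZ_2)=\hat T+\mathcal R'+O(\varepsilon_0),\qquad
\mathcal R'=\mathcal R+t(Q-\bar Q)=O(t).
\end{equation}
In particular $|\hat\lambda_j-\lambda_j|\le C(\sqrt t\lambda_j+t)$.

This proves (a). Indeed, we may assume that $\delta$ is small, and take $t=\delta$. The number of $\lambda_j\le\delta$ is then at most $Cn\delta\hat\sigma(\delta)$. By Lemma \ref{model}(a) and (c), $\hat\sigma(\delta)\le C\delta^{-1/2}$ outside probability $2\exp(-cN^{1.04})$.

\emph{Step 4: the second prefactors.} Let $\delta=t^{2/5}$. By (a), applied to $U(0)$, we may assume that $P_\delta$ and $P_\delta'$ have rank at most $r=CNt^{1/5}$. Note that $r\ge N^{4/5}$, and that $r\le N$ if $t_0$ is small. By (\ref{mart}), $\mathcal R^{[\delta]}=O(t^{11/10})$ outside probability $Ce^{-r}$.

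For unit vectors $u,w$, the number $u^*Qw$ is a sum of boundedly many scalar products of two centered Gaussian vectors in $\C^n$, each with covariance $O(1/N)$. It is thus a quadratic form in standard Gaussians, whose matrix has operator norm $O(1/N)$ and Hilbert--Schmidt norm $O(N^{-1/2})$. By the Hanson--Wright inequality \cite{RV}, it deviates from its mean by more than $y$ with probability at most $4\exp(-cN\min(y,y^2))$. A union bound over nets gives $(Q-\bar Q)^{[\delta]}=O(\sqrt{r/N})$ outside probability $e^{-r}$. Hence $(\mathcal R')^{[\delta]}=O(t^{11/10})$.

Now apply (\ref{hom}) with $a=\delta$ and $X=\mathcal R'$. This gives matrices $Z_1',Z_2'=O(t^{3/5})$. Since $\hat T-T_0=O(\sqrt t)$,
\[
(I-Z_1')(\hat T+\mathcal R')(I-Z_2')=\hat T+(\mathcal R')^{[\delta]}+O(t^{11/10}).
\]
Together with (\ref{first}), this proves (b).
\end{proof}

\section{Behavior of the spectrum near the origin}\label{s3}

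From now on we replace each $\mu_f$ by $\max(\mu_f,1/\log N)$ in (\ref{ens}). This change is undone in Section \ref{s4}. We have
\begin{equation}\label{tilt}
d\P=\frac1{\mathsf Z}\prod_j\chi(\lambda_j)\,d\P_\gamma,\qquad
\chi(\lambda)=\prod_f\Bigl(\frac{\lambda^2+\mu_f^2/V^2}{\lambda^2+M^2}\Bigr)^{\alpha_f},
\end{equation}
where $\mathsf Z$ normalizes. The function $\chi$ is increasing and at most $1$.

Let $\cL_\theta$ be the event (\ref{law}), with suitable constants, and let $Y=\sum_j(1+x_j)^{-1}$. On $\cL_\theta$,
\begin{equation}\label{upper}
\#\{j:\lambda_j\le m\}\le2nm\,\sigma(m)\le CNm\quad\text{for }m\ge N^{\theta-1},
\end{equation}
and consequently $Y\le CN^\theta$.

\begin{proposition}\label{meso}
We have $\mathsf Z\ge\exp(-CN^\gamma\log N)$. For fixed $\theta\in(0,0.76]$ and $R\ge1$,
\begin{equation}\label{expY}
\bigl\langle e^{RY}1_{\cL_\theta^c}\bigr\rangle\le\exp(-2N^\theta).
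\end{equation}
\end{proposition}

\begin{proof}
We first show that
\begin{equation}\label{lawg}
\P_\gamma(\cL_\theta^c)\le\exp(-N^{1.04\theta}).
\end{equation}
Put $a=\min(\theta,\gamma)/5$ and $\Gamma(m)=1+\sup_{m'\ge m}\sigma(m')$. Let $m_0$ be a small constant and $N^{\theta-1}\le m\le m_0$. Apply Proposition \ref{par}(b) with $t=m^{1-a}$. Since $N^{-\gamma}\le t^\gamma$, it gives $|\hat\lambda_j-\lambda_j|\le Cm^a(\lambda_j+m)$. Hence $\hat\sigma=(1+O(m^a))\sigma$ on $[m,1]$.

Next condition on $A$ and apply Lemma \ref{model}(c), with $r=m^a$, on a geometric grid of ratio $1+1/N$ in $[m,1]$. At every grid point $r\nu\ge cN^{3\theta/5}$. Between neighboring grid points, $\sigma$ and $\sigma_*$ change by a factor $1+O(1/N)$. So, outside probability $\exp(-cN^{6\theta/5})+\exp(-cN^{4/5})$,
\[
|\sigma-\sigma_*|\le Cm^a(1+\sigma_*)\qquad\text{on }[m,1].
\]
It follows that $\sigma_*\le2\Gamma(m)$ on $[m,\infty)$. As $16\tau\Gamma(m)\ge2m$, Lemma \ref{model}(b) shows that the oscillation of $\sigma$ on $[m,2m]$ is at most $Cm^{a/3}\Gamma(m)$.

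This last statement involves $U$ only. By a union bound it holds for all $m=2^jN^{\theta-1}\le m_0$ at once. Then $\Gamma(m)\le\Gamma(2m)+Cm^{a/3}\Gamma(m)$. Starting from $\Gamma(m_0)\le1+1/m_0$, we get $\Gamma\le C$. Summing the oscillations gives (\ref{law}) with $\kappa=a/3$. This proves (\ref{lawg}).

We have $-\log\chi(\lambda)\le C(\log N)M^2/(\lambda^2+M^2)$. So $\prod\chi(\lambda_j)\ge\exp(-CnM\sigma(M)\log N)$, and (\ref{lawg}) with $\theta=\gamma$ gives the bound on $\mathsf Z$. Since $\P\le\P_\gamma/\mathsf Z$, the choice $\gamma=\theta/10$ yields
\[
\P(\cL_\theta^c)\le\exp(-N^{1.02\theta}).
\]
In the same way, Proposition \ref{par}(a) with $\delta=N^{-0.48}$ shows that $Y\le CN^{0.76}$ outside $\P$-probability $e^{-R'N}$, for any fixed $R'$. Since $Y\le n$ always, this exceptional event is negligible in (\ref{expY}) if $R'$ is large.

Choose $\theta=\theta_0<\dots<\theta_l=0.76$ with $\theta_{i+1}\le1.01\theta_i$. Split the rest of $\cL_\theta^c$ according to the largest $i$ for which $\cL_{\theta_i}$ fails. On the $i$-th part $Y\le CN^{1.01\theta_i}$. Its contribution is at most $\exp(CN^{1.01\theta_i}-N^{1.02\theta_i})$, and (\ref{expY}) follows.
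\end{proof}

We now put the determinant back into the local model. Fix
\[
\gamma=0.08,\qquad t=N^{-0.96}.
\]
Let $\mathbb Q$ be the coupling of Proposition \ref{par}(b), and let $\mathcal E$ be the event (\ref{match}). On $\mathcal E$,
\begin{equation}\label{close}
|\hat\lambda_j-\lambda_j|\le C(\sqrt t\lambda_j+N^{-1.04}),\qquad|\hat x_j-x_j|\le CN^{-0.04}(1+x_j).
\end{equation}
Extend $\P$ to the space of the coupling as $\mathsf Z^{-1}\prod\chi(\lambda_j)\,\mathbb Q$. Let $\hat\P$ be the probability measure proportional to $\prod\chi(\hat\lambda_j)\,\mathbb Q$.

\begin{lemma}\label{swap}
On $\mathcal G=\mathcal E\cap\cL_{0.02}$ we have $d\hat\P/d\P=1+o(1)$ uniformly. The complement of $\mathcal G$ has probability at most $\exp(-N^{0.02})$ under both measures.
\end{lemma}

\begin{proof}
With $m_1=1/(V\log N)$,
\[
0\le(\log\chi)'(\lambda)\le\frac{CM^2}{(\lambda+m_1)(\lambda^2+M^2)} .
\]
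Use (\ref{close}) and $\sqrt tM\le N^{-1.04}$. On $\mathcal E$ we get
\[
\sum_j|\log\chi(\hat\lambda_j)-\log\chi(\lambda_j)|\le CN^{-1.04}\sum_j\frac1{\lambda_j+m_1}\le CN^{-0.04}(\log N)\,Y .
\]
This is $o(1)$ on $\mathcal G$, and at most $Y$ on $\mathcal E$. By (\ref{expY}), the measures $\P$ and $\mathsf Z^{-1}\prod\chi(\hat\lambda_j)\,\mathbb Q$ both give $\mathcal E\setminus\mathcal G$ mass at most $\exp(-2N^{0.02})$. Both give $\mathcal E^c$ mass at most $\mathsf Z^{-1}\exp(-cN^{4/5})$. So the second measure has total mass $1+o(1)$, and the lemma follows.
\end{proof}

By the singular value decomposition, $\hat\lambda$ has under $\hat\P$ a density proportional to
\begin{equation}\label{dens}
e^{\Psi(\lambda)}\prod_{i<j}(\lambda_j^2-\lambda_i^2)^2\prod_j\lambda_j\chi(\lambda_j)e^{-n\lambda_j^2/\tau},
\end{equation}
where, with the expectation taken over $A$ under $\mathbb Q$,
\[
e^{\Psi(\lambda)}=\E\iint_{U(n)^2}\exp\Bigl(\frac n\tau\bigl(2\Re\Tr(A^*u\,\mathrm{diag}(\lambda)\,u')-\|A\|_2^2\bigr)\Bigr)du\,du' .
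\]
The function $\Psi$ is smooth and convex on $\mathbb R^n$. It is invariant under permutations and sign changes. Therefore
\begin{equation}\label{schur}
0\le\partial_1\Psi\le\dots\le\partial_n\Psi\qquad\text{when }0\le\lambda_1\le\dots\le\lambda_n .
\end{equation}
All dependence on the gauge theory now sits in $\Psi$. We show that the smallest singular values do not feel it.

\begin{lemma}\label{freeze}
Let $\theta\in(0,0.001]$ be a small enough constant and $K=\lfloor N^{3\theta}\rfloor$.
\begin{enumerate}
\item[(a)] On $\mathcal G\cap\cL_\theta$ we have $\hat x_j\ge cj$ for $j\ge K$, and $\pi j/\hat x_j=\Sigma_N+o(1)$ uniformly for $K\le j\le K^4$.
\item[(b)] Let $\Theta=\Psi(\hat\lambda)-\Psi(0,\dots,0,\hat\lambda_{K+1},\dots,\hat\lambda_n)\ge0$. For every $\epsilon>0$, $\Theta1_{\Sigma_N\ge\epsilon}\to0$ in $\hat\P$-probability.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The first claim follows from (\ref{upper}) and (\ref{close}). Also $\hat\sigma(m)=\Sigma_N+o(1)$ for $N^{\theta-1}\le m\le N^{-1/2}$. The integral of $s/(x^2+s^2)$ against $(nm)^{-1}\sum\delta_{\hat\lambda_j/m}$ is $\hat\sigma(sm)$. Its integral against $(2/\pi)\,dx$ on $(0,\infty)$ is $1$. We apply the continuity theorem for Stieltjes transforms along subsequences on which $\Sigma_N$ converges, and obtain
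\begin{equation}\label{counting}
\#\{j:\hat x_j\le X\}=(\Sigma_N+o(1))X/\pi,\qquad\text{uniformly for }N^{2\theta}\le X\le N^{1/3}.
\end{equation}
This gives the second claim.

(b) For $\varphi_m(\lambda)=\lambda/(\lambda^2+m^2)$, symmetrization in $i$ and $j$ gives
\[
\sum_i\Bigl(\varphi_m'(\hat\lambda_i)+\frac{\varphi_m(\hat\lambda_i)}{\hat\lambda_i}
+\sum_{j\ne i}\frac{4\hat\lambda_i\varphi_m(\hat\lambda_i)}{\hat\lambda_i^2-\hat\lambda_j^2}\Bigr)=2n^2\hat\sigma(m)^2 .
\]
Take $m=N^{-0.98}$ and $\varphi=\varphi_m-\varphi_{2m}\ge0$. Integrate by parts in (\ref{dens}) along the vector field $(\varphi(\lambda_i))_i$. Since $\chi'\ge0$ and $\sum\hat\lambda_i\varphi(\hat\lambda_i)\le3nm\hat\sigma(m)$,
\[
\hat\E\sum_i\varphi(\hat\lambda_i)\partial_i\Psi\le
n^2\,\hat\E\Bigl[\frac{6m}\tau\hat\sigma(m)+2\hat\sigma(2m)^2-2\hat\sigma(m)^2\Bigr]\le CN^{2-\kappa_1}.
\]
The last step uses Lemma \ref{swap}, (\ref{close}) and the definition of $\cL_{0.02}$. So $\kappa_1>0$ does not depend on $\theta$. We take $\theta\le\kappa_1/7$.

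Now work on $\mathcal G\cap\cL_\theta\cap\{\Sigma_N\ge\epsilon\}$. By (\ref{counting}), at least $c\epsilon Nm$ of the $\hat\lambda_i$ lie in $[m,2m]$, and their indices exceed $K$. For each of them $\varphi(\hat\lambda_i)\ge c/m$. By (\ref{schur}), $\sum\varphi(\hat\lambda_i)\partial_i\Psi\ge c\epsilon N\partial_K\Psi$. By convexity,
\[
\Theta\le\sum_{i\le K}\hat\lambda_i\partial_i\Psi\le\frac{CK^2}{\epsilon N}\,\partial_K\Psi .
\]
So the integral of $\Theta$ over this event is at most $C\epsilon^{-2}K^2N^{-\kappa_1}$, which tends to $0$.
\end{proof}

\section{Proof of Theorems \ref{T1}--\ref{T4}}\label{s4}

We first collect three facts about the Bessel process. Put $Y_2(x)=\sum_j(1+x_j^2)^{-1}$.

\emph{Integrability.} We have $\mathbb J_\alpha(\zeta,\zeta)\le C\min(1,\zeta^{2\alpha+1})$. For $g\ge0$, Hadamard's inequality gives $\E\prod(1+g(\zeta_j))\le\exp\int g(\zeta)\mathbb J_\alpha(\zeta,\zeta)d\zeta$. Hence $(\psi e^{RY_2})(\zeta/s)$ is integrable for all $R$ and $s$. As $\psi(\zeta/s)\ge1$ increases with $s$ and $\mu$, the densities $\psi(\zeta/s)/\mathcal Z(s)$ have an integrable majorant for bounded $(s,\mu)$. They depend continuously on $(s,\mu)$ in $L^1$. In particular, we may use the modified masses in $\B_s$ as well.

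\emph{Density.} The number of points in $[0,X]$ has mean $X/\pi+o(X)$, and its variance is at most its mean. So $\zeta_j/(\pi j)\to1$ almost surely.

\emph{Conditional laws.} Given the points outside $[0,X]$, the squares of the points inside form an orthogonal polynomial ensemble with weight $u^\alpha\prod_{\zeta_j>X}(1-u/\zeta_j^2)^2$. This is a theorem of Bufetov \cite{Bu}, see also \cite{MS}. Let $X$ increase to $\zeta_{K+1}$ through the rationals. We find that under $\B_s$, $s>0$, given $x_j=z_j$ for $j>K$, the first $K$ points have a density proportional to
\begin{equation}\label{dlr}
\prod_{i<j\le K}(x_j^2-x_i^2)^2\prod_{i\le K}\Bigl(x_i\prod_f(x_i^2+\mu_f^2)^{\alpha_f}\prod_{j>K}(1-x_i^2/z_j^2)_+^2\Bigr)
\end{equation}
on $0<x_1<\dots<x_K$.

\medskip

Let $Q_z$ be the law (\ref{dlr}) with the last product restricted to $j\le K^4$. Its density is log-supermodular, because the domain is a lattice and $\partial_i\partial_j\log(x_j^2-x_i^2)>0$. This stays true after multiplication by $\prod r(x_i)$, for any $r>0$. For such densities the FKG inequality \cite{KR} states that coordinatewise decreasing functions are nonnegatively correlated. If $z_j\le y_j$, then $(1-x^2/z_j^2)_+/(1-x^2/y_j^2)$ decreases on $[0,y_j)$. Hence, for decreasing $F\ge0$,
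\begin{equation}\label{mono}
Q_y[F]\le Q_z[F]\qquad\text{if }z_j\le y_j\text{ for }K<j\le K^4 .
\end{equation}
The same holds if both laws are reweighted by $\prod r(x_i)$.

Let $P_y$ be the $\hat\P$-conditional law of $\hat x_1,\dots,\hat x_K$ given $y=(\hat x_j)_{j>K}$. Put $s_y=\pi(K+1)/y_{K+1}$. Fix $\epsilon\in(0,1)$, and call $y$ good if
\[
y_j\ge cj\quad(j>K),\qquad|\pi j/y_j-s_y|\le\epsilon\quad(K<j\le K^4).
\]
By Lemma \ref{freeze}(a), on $\mathcal G\cap\cL_\theta$ the sequence $y$ is good and $s_y=\Sigma_N+o(1)$.

\begin{lemma}\label{squeeze}
Let $F\ge0$ be a decreasing function of the first $K$ points.
\begin{enumerate}
\item[(a)] Uniformly in good $y$ and in $F$, we have $P_y[F]\le(1+o(1))\B_{s_y+2\epsilon}[F]$.
\item[(b)] If $F\le1$, then $P_y[F]\ge\B_{s_y-2\epsilon}[F]-o(1)$ on the event $s_y\ge4\epsilon$, where the error tends to $0$ in $\hat\P$-probability.
\end{enumerate}
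\end{lemma}

\begin{proof}
By (\ref{dens}), $P_y$ is $Q_y$ reweighted by $e^\Theta\prod r(x_i)$, where
\[
r(x)=e^{-nx^2/(\tau V^2)}\Bigl(1+\frac{x^2}{V^2M^2}\Bigr)^{-\alpha}\prod_{j>K^4}\Bigl(1-\frac{x^2}{y_j^2}\Bigr)^2 .
\]
Write $\tilde Q_z$ for $Q_z$ reweighted by $\prod r(x_i)$. For good $y$ and $x=O(K)$,
\[
\log r(x)=O(K^2N^{-0.04}+K^{-2})=o(1/K).
\]
So $\tilde Q_z=(1+o(1))Q_z$ whenever $z_{K+1}=O(K)$.

For $2\epsilon\le s\le C$, let $\mathcal A_s$ be the set of $z$ with $|\pi j/z_j-s|\le\epsilon$ for all $j>K$. Then $\B_s(\mathcal A_s)\to1$ uniformly in $s$. For $z\in\mathcal A_s$, the factors with $j>K^4$ in (\ref{dlr}) have product $1+O(1/K)$. Hence $\B_s[\,\cdot\mid z]=(1+o(1))Q_z$.

(a) Take $s=s_y+2\epsilon$ and $z\in\mathcal A_s$, so that $z_j\le y_j$ for $K<j\le K^4$. By (\ref{schur}), $\Theta$ increases in the first $K$ points. The FKG inequality and (\ref{mono}) give
\[
P_y[F]\le\tilde Q_y[F]\le\tilde Q_z[F]=(1+o(1))\,\B_s[F\mid z].
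\]
Now average over $z\in\mathcal A_s$.

(b) By Lemma \ref{freeze}(b), $P_y[e^{-\Theta}]\to1$ in probability on the event $s_y\ge4\epsilon$. Since $e^{-\Theta}\le1$, the total variation distance between $P_y$ and $\tilde Q_y$ tends to $0$ there. Also $y_{K+1}=O(K)$, so $\tilde Q_y=(1+o(1))Q_y$. For $s=s_y-2\epsilon$ and $z\in\mathcal A_s$, (\ref{mono}) gives $Q_y[F]\ge Q_z[F]$. Average over $z$ as before.
\end{proof}

\begin{proof}[Proof of Theorems \ref{T1} and \ref{T2}]
We first keep the modified masses. Theorem \ref{T1} is then contained in (\ref{expY}).

Let $F:[0,\infty]^k\to[0,1]$ be continuous and decreasing. The map $s\mapsto\B_s[F]$ is continuous on $[0,\infty)$. When $s_y<4\epsilon$ we have the trivial lower bound $P_y[F]\ge\B_0[F]$. Since $\epsilon$ is arbitrary, Lemma \ref{squeeze} gives $P_y[F]-\B_{s_y}[F]\to0$ in probability. By the Stone--Weierstrass theorem this extends to all continuous $F$. Now $s_y$ is a function of $y$, and $s_y-\Sigma_N\to0$ in probability. So Theorem \ref{T2} holds for $\hat x$ under $\hat\P$. By Lemma \ref{swap} and (\ref{close}), it holds for $x$ under $\P$.

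We record two more consequences of Lemma \ref{squeeze}(a). Apply it to the indicators of the events $\sum_{k<j\le K}x_j^{-2}>a$, and use $\hat x_j\ge cj$ for $j>K$. With the integrable majorant noted above, we find that $\sum_jx_j^{-2}$ is tight and that
\begin{equation}\label{tail}
\lim_{k\to\infty}\limsup_{N\to\infty}\P\Bigl(\sum_{j>k}x_j^{-2}>a\Bigr)=0\qquad\text{for all }a>0 .
\end{equation}
Next apply it to $F=\exp(2R\sum_{j\le K}(1+x_j^2)^{-1})$. This bounds the $\P$-integral of $e^{RY_2}$ over $\mathcal G\cap\cL_\theta$. Since $Y_2\le2Y$, the integral over $\cL_\theta^c$ is bounded by (\ref{expY}). On $\cL_\theta\setminus\mathcal G$ we have $Y\le CN^\theta$, and Lemma \ref{swap} applies. Hence, for every $R$,
\begin{equation}\label{ui}
\limsup_{N\to\infty}\langle e^{RY_2}\rangle<\infty .
\end{equation}

Finally we restore the original masses. This multiplies the weight by a factor between $\exp(-\alpha(\log N)^{-2}\sum x_j^{-2})$ and $1$. By tightness, the factor tends to $1$ in probability. So the original measure is at most $1+o(1)$ times the modified one, and their total variation distance tends to $0$. Both theorems therefore hold for (\ref{ens}). So do (\ref{tail}), (\ref{ui}) and the tightness of $\sum x_j^{-2}$.
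\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
(a) We have
\[
\frac{\det(D+z/V)}{\det(D+w/V)}=\prod_j\frac{x_j^2+z^2}{x_j^2+w^2},
\]
and the $j$-th factor is $1+O((1+x_j^2)^{-1})$. By Theorem \ref{T2} and (\ref{tail}), the product of ratios converges in law. It is bounded by $e^{CY_2}$, so it is uniformly integrable by (\ref{ui}).

(b) Indicate the masses by a subscript. Then $Z_N(\mu)/Z_N(0)=\langle\psi\rangle_0$. As in (a), $\psi(x)$ converges in law in the massless theory, and the limit has mean $\E\mathcal Z(\Sigma)$. For every $a$,
\[
\langle\psi1_{\psi>a}\rangle_0=\langle\psi\rangle_0\,\langle1_{\psi>a}\rangle_\mu .
\]
In the massive theory $\sum x_j^{-2}$ is tight, hence so is $\psi$. Choosing $a$ with $\langle1_{\psi>a}\rangle_\mu\le1/2$ gives $\langle\psi\rangle_0\le2a$. The same identity then shows that $\psi$ is uniformly integrable in the massless theory.
\end{proof}

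\begin{proof}[Proof of Theorem \ref{T4}]
Here $q=2d$, and constants $C$ depend only on $d$. We first omit the determinants from (\ref{ens}).

In the Hilbert--Schmidt metric, $SU(N)$ has Ricci curvature $N/2$, while the Hessian of $NS$ is bounded by $C|b|N$. For small $|b|$, the Bakry--\'Emery criterion gives a logarithmic Sobolev inequality with constant $C/N$, see \cite{SZZ}. So a function with Lipschitz constant $O(N^{-1/2})$ deviates from its mean by a fixed amount with probability at most $2e^{-cN^2}$.

Absorb the signs into the $U_e$. Use directed edges, with $U_{\bar e}=U_e^*$ for the reversed edge. Let $G=(\mathsf H(T)-im)^{-1}$. For a path $\ell=e_1\cdots e_k$ from $x$ to $y$, put
\[
g(\ell)=\lim\langle\tr(U_{e_1}\cdots U_{e_k}G_{yx})\rangle,
\]
and for a closed path put $W(\ell)=\lim\langle\tr U_{e_1}\cdots U_{e_k}\rangle$. Along a further subsequence these limits exist for all paths and all $m>0$, and they are continuous in $m$. We have $|g|\le1/m$ and $|W|\le1$.

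Translations, reflections and permutations of the coordinates act transitively on directed edges. They preserve $S$. They also preserve the products of the signs along plaquettes and straight closed lines, so they change the signs only by factors attached to the vertices. Hence $g=is$ on every path of length $0$, where $s=s(m)=\lim\langle\sigma(m)\rangle$, and $g$ takes a single value $g_1$ on paths of length $1$. The identity $(\mathsf H(T)-im)G=I$ gives
\[
g_1=(1-ms)/q\in[0,1/4].
\]

Let $k\ge1$ and $e=e_1$. Integrate by parts the derivative of $\Tr(HU_{e_1}\cdots U_{e_k}G_{yx})$ along $U_e\mapsto e^{iuH}U_e$, and sum over an orthonormal basis $H$ of $\mathfrak g$. We use
\begin{align*}
\sum_H\Tr(HXHX')&=\Tr X\Tr X'-N^{-1}\Tr XX',\\
\sum_H\Tr(HX)\Tr(HX')&=\Tr XX'-N^{-1}\Tr X\Tr X' .
\end{align*}
By concentration, averages of products of normalized traces factorize in the limit. We get
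\begin{align}
(1-g_1)\,g(\ell)={}&-is\,g(e_2\cdots e_k)-\sum_{j\ge2,\ e_j=e}W(e_1\cdots e_{j-1})\,g(e_j\cdots e_k)\nonumber\\
&+\sum_{j\ge2,\ e_j=\bar e}W(e_1\cdots e_j)\,g(e_{j+1}\cdots e_k)+\mathrm{err}(\ell).\label{loop}
\end{align}
The last term comes from the action. It is a sum of at most $C$ values of $g$ on paths of length at most $k+4$, with coefficients of size at most $C|b|$.

Let $g_*=\sup_\ell10^{-|\ell|}|g(\ell)|$, which is finite. Suppose that $s\le2$. Then (\ref{loop}) gives, for $k\ge1$ and small $|b|$,
\[
10^{-k}|g(\ell)|\le\tfrac43\bigl(\tfrac15+\tfrac19+C|b|\bigr)g_*\le\tfrac12g_* .
\]
So the supremum is attained at length $0$, and $g_*=s\le2$. For $k=1$, equation (\ref{loop}) now reads
\begin{equation}\label{gap}
|g_1(1-g_1)-s^2|\le C|b| .
\end{equation}
In particular $s\le1$ if $b_0$ is small. Thus $s(m)$ never lies in $(1,2]$. It is continuous and $s(1)\le1$. Therefore $s\le1$, and (\ref{gap}) holds, for all $m>0$.

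With the modified masses, the determinants in (\ref{ens}) multiply probabilities by at most $e^{O(N\log N)}$. The same then holds for the original masses, by the last step in the proof of Theorem \ref{T2}. This is negligible against $e^{-cN^2}$, so $\sigma(m)\to s(m)$ in probability under (\ref{ens}) too. By Theorem \ref{T1}, $\Sigma=\lim_{m\to0}s(m)$, which is non-random. Let $m\to0$ in (\ref{gap}). Since $g_1\to1/q$, we obtain the stated bound, and $\Sigma>0$ if $b_0$ is small.
\end{proof}

\end{document}
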